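\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On $p$-adic wavelet bases not generated by an MRA]
{On orthogonal $p$-adic wavelet bases not generated by a multiresolution analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Haar basis of $L_2(\Q_p^d)$ has $p^d-1$ generators, and for any orthogonal wavelet basis coming from a multiresolution analysis the number of generators is a multiple of $p^d-1$. For $d=1$, Evdokimov and Skopina showed that band-limited wavelets give nothing but modifications of the Haar basis. We prove that for every $d\ge2$ and every $r\ge 2p-1$ the space $L_2(\Q_p^d)$ has an orthonormal wavelet basis with exactly $r$ generators, the translations and dilations being the standard ones. Thus there are $p$-adic wavelet bases that come from no multiresolution analysis, and $2p-1$ wavelets suffice in every dimension. We also classify the compactly supported orthonormal wavelet bases for all $d\ge1$. Already on $\Q_p$ they form a continuum of equivalence classes, of which the Haar class is only one.
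\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

On the real line most orthogonal wavelet bases in use are obtained from a multiresolution analysis (MRA), but not every basis is. In $\R^d$ the difference shows up in the number of wavelets. A dyadic MRA requires $2^d-1$ of them, whereas by a theorem of Dai, Larson and Speegle~\cite{DLS} one wavelet is enough. The constructions of such bases depend on the translations forming a lattice.

The field $\Q_p$ has no lattices, and one translates instead by the set
$$
I_p=\Z[1/p]\cap[0,1)
$$
of representatives of $\Q_p/\Z_p$. Kozyrev~\cite{Koz} found the Haar basis with these translations. Shelkovich and Skopina~\cite{SS} introduced $p$-adic MRAs, and Albeverio, Evdokimov and Skopina~\cite{AES} proved that an orthogonal test (Schwartz--Bruhat) scaling function can generate only the Haar MRA. The Haar basis of $L_2(\Q_p^d)$, which has $p^d-1$ generators, was constructed in~\cite{SS,AK}. We refer to~\cite{KKS} for a survey and to~\cite{E} for non-compactly supported wavelets on $\Q_p$. J.~J.~Benedetto and R.~L.~Benedetto~\cite{BB} obtained $p$-adic wavelet sets, but to do so they replaced the translations by a group of other Fourier multipliers.

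Are there orthogonal wavelet bases with genuine translations that have nothing to do with the Haar MRA? This question is raised in~\cite{AS} and in~\cite{ES}. In the latter paper Evdokimov and Skopina settled it for band-limited wavelets on $\Q_p$. They proved that every such basis is equivalent to a Haar basis, and that its number of generators is divisible by $p-1$.

We show that without the band-limitedness assumption the answer is positive, in two different ways. The main result concerns $d\ge2$: \emph{every} integer $r\ge2p-1$ is the number of generators of an orthonormal wavelet basis of $L_2(\Q_p^d)$. If $p^d-1$ does not divide $r$, such a basis comes from no MRA, even one with several scaling functions. For instance, three wavelets generate an orthonormal basis of $L_2(\Q_2^d)$ for every $d\ge 2$. Since $\Q_p^d$ is the additive group of the unramified extension of $\Q_p$ of degree $d$, in which $p$ is a prime element, this is also a statement about wavelets of one variable over those fields.

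The second result holds for all $d\ge1$. It describes the compactly supported orthonormal wavelet bases completely, up to the equivalence introduced in~\cite{ES}. In particular, $\Q_p$ carries a continuum of pairwise inequivalent non-Haar bases of any prescribed H\"older regularity. The bases in this list are built on the pattern of Alpert's multiwavelets~\cite{Al} and the wavelets on self-similar sets of Micchelli and Xu~\cite{MX}. Our contribution here is that the list is exhaustive, together with a complete invariant.

Let us explain where the bases of the first kind come from. The size of the first $d-1$ frequency variables tells the scales apart. So in the last variable we may use different functions at different scales, and only their number must stay fixed. This leads to a Hilbert space version of the problem of Rokhlin towers with prescribed heights (cf.~\cite{Alp}): to find an orthonormal basis of $L_2(\Z_p)$ made of $r$ orbit segments of each length $1,p,p^2,\dots$. We solve it as an inverse spectral problem. The ends of the segments are joined to their beginnings by a unitary matrix, as is done with the edges of a quantum graph~\cite{KS}. The unwanted eigenvalues are then moved to $p$-power roots of unity one at a time. Each move creates new unwanted eigenvalues, but their eigenvectors live mostly on longer segments, and in the limit they disappear.

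Two questions remain open here. We do not know whether fewer than $2p-1$ wavelets can suffice when $d\ge2$. Nor do we know whether, for $d=1$, the number of wavelets is always divisible by $p-1$.

Section~\ref{s2} fixes the notation, and Section~\ref{s3} gives the definitions and the statements. The finite-dimensional part of the construction is carried out in Section~\ref{s4}. The theorems are proved in Section~\ref{s5}.

\section{Notations and basic facts}
\label{s2}

For the elementary $p$-adic analysis used below see~\cite{VVZ}. Throughout, $p$ is a prime, $d\ge1$ and $q=p^d$. The unit circle is denoted by $\T$, and $P_Y$ is the orthogonal projection onto a subspace $Y$. The space $\Q_p^d$ carries the norm $|x|_p=\max_i|x_i|_p$ and the Haar measure for which $\Z_p^d$ has measure $1$. The balls $a+\Z_p^d$, $a\in I_p^d$, form a partition of $\Q_p^d$. For $k\ge0$,
\begin{equation}
\label{digits}
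p^kI_p=\{0,\dots,p^k-1\}+I_p,
\end{equation}
and every element of the left-hand side has exactly one such representation.

Set
$$
\Lambda_k=\{\lambda\in\T:\ \lambda^{p^k}=1\},\qquad \Lambda=\bigcup_{k\ge0}\Lambda_k .
$$
The functions $x\mapsto\lambda^x$, $\lambda\in\Lambda$, are the characters of $\Z_p$. The character $\chi_p(x)=e^{2\pi i\{x\}_p}$, where $\{x\}_p\in I_p$ is the fractional part of $x$, maps $\Q_p$ onto $\Lambda$. Its level sets are the balls of radius $1$. On any ball of radius $1$ in $\Q_p^d$ the functions $\chi_p(a\cdot\xi)$, $a\in I_p^d$, form an orthonormal basis.

The Fourier transform $\widehat f(\xi)=\int\chi_p(\xi\cdot x)f(x)\,dx$ extends to a unitary operator on $L_2(\Q_p^d)$. A function $f$ is \emph{band-limited} if $\widehat f$ has compact support; such a function is locally constant. A \emph{test function} is a locally constant function with compact support. For $m\in\Z$ and $a\in\Q_p^d$ we have
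\begin{equation}
\label{fma}
f_{m,a}(x):=q^{m/2}f\Big(\frac x{p^m}-a\Big),\qquad
\widehat{f_{m,a}}(\xi)=q^{-m/2}\chi_p(p^ma\cdot\xi)\,\widehat f(p^m\xi).
\end{equation}

Let $U$ be a unitary operator on a finite-dimensional space. A \emph{spectral subspace} of $U$ is a sum of some of its full eigenspaces. Let $R$ be such a subspace, and let a unitary operator $U'$ be close to $U$. Then the eigenvalues of $U'$ lying near those of $U|_R$ determine a spectral subspace $R'$ of $U'$, and $P_{R'}\to P_R$ as $U'\to U$. We call $R'$ the \emph{continuation} of $R$.

\section{Main results}
\label{s3}

Let $\Psi=(\psi^{(1)},\dots,\psi^{(r)})^T$ be a vector-function with components in $L_2(\Q_p^d)$. The number $r$ is its \emph{rank}.

\begin{definition}
The \emph{wavelet system} of $\Psi$ consists of the functions
$$
\psi^{(\nu)}_{m,a},\qquad m\in\Z,\quad a\in I_p^d,\quad \nu=1,\dots,r.
$$
If they form an orthonormal basis of $L_2(\Q_p^d)$, then $\Psi$ \emph{generates an orthonormal wavelet basis} (ONWB). The ONWB is \emph{MRA-based} if the closed span of its elements with $m<0$ has an orthonormal basis consisting of the $I_p^d$-translations of finitely many functions.
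\end{definition}

The next notion is taken from~\cite{ES}.

\begin{definition}
Two vector-functions are \emph{wavelet equivalent} if one is obtained from the other by finitely many steps of two kinds: multiplication by a constant unitary matrix, and passage to a vector-function with the same wavelet system.
\end{definition}

An example of a step of the second kind is \emph{splitting}: a component $f$ is replaced by the $q^n$ functions $f_{n,j/p^n}$, $j\in\{0,\dots,p^n-1\}^d$. The wavelet system does not change, by~\eqref{digits} and the identity $(f_{n,j/p^n})_{m,a}=f_{m+n,(j+a)/p^n}$.

Steps of both kinds preserve the algebraic linear span of the wavelet system. Hence being band-limited and being compactly supported are invariants of wavelet equivalence.

\begin{theo}
\label{t1}
Let $d\ge2$ and $r\ge2p-1$. Then there is a vector-function $\Psi$ of rank $r$ that generates an ONWB for $L_2(\Q_p^d)$ and is not band-limited. Its Fourier transform vanishes outside $\Z_p^{d-1}\times\Q_p$ and is locally constant outside the line $\{0\}\times\Q_p$.
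\end{theo}

\begin{cor}
\label{c1}
If $p^d-1$ does not divide $r$, then this ONWB is not MRA-based, and $\Psi$ is wavelet equivalent neither to a band-limited nor to a compactly supported vector-function.
\end{cor}

Theorem~\ref{t1} will be deduced from a statement about functions of one variable.

\begin{theo}
\label{t2}
Let $r\ge2p-1$. Then there are functions $g_{k,\nu}$ on $\Z_p$ such that
$$
g_{k,\nu}(x-j),\qquad k\ge0,\quad \nu=1,\dots,r,\quad j=0,\dots,p^k-1,
$$
is an orthonormal basis for $L_2(\Z_p)$.
\end{theo}

Such a basis cannot be obtained by distributing the characters among the pairs $(k,\nu)$, as one does for the Haar basis. That would require a partition of $\Lambda$ with $r$ cosets of each $\Lambda_k$. The union of the cosets with $k<K$ would then be $\Lambda_K$-invariant, so $p^K$ would divide $r(p^K-1)/(p-1)$ for all $K$, which is impossible.

We turn to compactly supported wavelets. Regard $L_2(\Z_p^d)$ as a subspace of $L_2(\Q_p^d)$. For a closed subspace $Y\subset L_2(\Z_p^d)$ set
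$$
Y^{[n]}=\bigoplus_{j\in\{0,\dots,p^n-1\}^d}\{f_{n,j/p^n}:\ f\in Y\},\qquad n\ge0 .
$$
Thus $f\in Y^{[n]}$ means that all the functions $x\mapsto f(j+p^nx)$ on $\Z_p^d$ belong to $Y$.

\begin{definition}
A subspace $Y\subset L_2(\Z_p^d)$ is \emph{self-similar} if it is finite-dimensional, contains the constants, and $Y\subset Y^{[1]}$. In this case we put $Y^{[\infty]}=\bigcup_nY^{[n]}$. We denote by $\Psi_Y$ any vector-function whose components form an orthonormal basis of $Y^{[1]}\ominus Y$.
\end{definition}

The rank of $\Psi_Y$ is $(q-1)\dim Y$. The space of constants gives the Haar vector-function.

\begin{theo}
\label{t3}
Let $d\ge1$.
\begin{itemize}
\item[(1)] For every self-similar space $Y$, the vector-function $\Psi_Y$ generates an MRA-based ONWB.
\item[(2)] Every compactly supported vector-function generating an ONWB is wavelet equivalent to some $\Psi_Y$, and its rank is divisible by $p^d-1$.
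\item[(3)] $\Psi_Y$ and $\Psi_Z$ are wavelet equivalent if and only if $Y^{[\infty]}=Z^{[\infty]}$.
\item[(4)] A compactly supported vector-function generating an ONWB is wavelet equivalent to the Haar one if and only if it consists of test functions.
\end{itemize}
\end{theo}

For $d=1$ statement (4) is due to Evdokimov and Skopina~\cite{ES}.

\begin{example}
Let $s>0$ and $0<z\le p^{-s}$. For $x\in\Z_p^d$ with first coordinate $\sum_{n\ge0}c_np^n$, $c_n\in\{0,\dots,p-1\}$, set
$$
\rho_z(x)=\sum_{n\ge0}c_nz^n .
$$
Then $\rho_z(j+px)=j_1+z\rho_z(x)$ for $j\in\{0,\dots,p-1\}^d$, so $Y_z=\spn\{1,\rho_z\}$ is self-similar. The vector-function $\Psi_{Y_z}$ has rank $2(q-1)$, and its components satisfy $|\psi(x)-\psi(y)|\le C|x-y|_p^s$.

Suppose that $\rho_w\in Y_z^{[n]}$. Then $\rho_w(p^n\cdot)=w^n\rho_w$ belongs to $Y_z$. Comparing the values at points with first coordinate $0$, $1$ and $p$, we get $w=z$. So the vector-functions $\Psi_{Y_z}$ are pairwise inequivalent. Since $\rho_z$ is not locally constant, statements (3) and (4) show that none of them is band-limited. Hence none is equivalent to a band-limited vector-function, and in particular to one generated by the Haar MRA.
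\end{example}

\section{Auxiliary results}
\label{s4}

\begin{lem}
\label{l1}
The rank of a vector-function generating an MRA-based ONWB is divisible by $q-1$.
\end{lem}

{\bf Proof.} Let $V$ be a closed subspace with an orthonormal basis $\{h_i\}$. The number $\sum_i\int_{\Z_p^d}|h_i|^2$ does not depend on the basis, being the trace of a positive operator. It equals $n$ if the basis consists of the $I_p^d$-translations of $n$ functions.

Suppose that the ONWB has rank $r$ and $n$ scaling functions, and let $V$ be the closed span of its elements with $m\le0$. Then $V$ has an orthonormal basis of translations of $n+r$ functions. By splitting the scaling functions, we see that it also has one of translations of $qn$ functions. Hence $r=(q-1)n$. $\Diamond$

\medskip
The rest of this section prepares the proof of Theorem~\ref{t2}. Let $E$ be the space of finitely supported sequences $v=(v_k)_{k\ge0}$, $v_k\in\C^r$, with the usual inner product. Its standard basis vectors $e_{k,\nu}$ are called \emph{coordinates}, and $k$ is the \emph{level} of $e_{k,\nu}$. Let $E_K$ be the span of the coordinates of level less than $K$. Set
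$$
H=\ell_2\big(\{(k,\nu,j):\ k\ge0,\ 1\le\nu\le r,\ 0\le j<p^k\}\big).
$$
The letter $F$ always denotes the span of finitely many coordinates. Let $H(F)\subset H$ consist of the vectors supported on the triples with $e_{k,\nu}\in F$, and let $H_K=H(E_K)$.

For $\lambda\in\T$ and $v\in E$ define a unitary operator $X(\lambda)$ and a vector $u(\lambda,v)\in H$ by
$$
X(\lambda)e_{k,\nu}=\lambda^{p^k}e_{k,\nu},\qquad u(\lambda,v)(k,\nu,j)=\lambda^jv_{k,\nu}.
$$
Summation of a geometric progression gives
\begin{equation}
\label{flux}
\begin{split}
(1-\lambda\bar\mu)\langle u(\lambda,v),u(\mu,w)\rangle
&=\sum_{k\ge0}\big(1-(\lambda\bar\mu)^{p^k}\big)\langle v_k,w_k\rangle\\
&=\langle v,w\rangle-\langle X(\lambda)v,X(\mu)w\rangle .
\end{split}
\end{equation}
The pairs $(\lambda,v)$ and $(\mu,w)$ are called \emph{compatible} if this quantity is zero. We shall often use the fact that the levels $k\ge K$ do not contribute to~\eqref{flux} when $\lambda\bar\mu\in\Lambda_K$.

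With a unitary operator $A$ on $F$ we associate a unitary operator $U_A$ on $H(F)$:
$$
(U_Ah)(k,\nu,j)=
\begin{cases}
h(k,\nu,j+1),& j<p^k-1,\\
(Ah^0)_{k,\nu},& j=p^k-1,
\end{cases}
$$
where $h^0\in F$ has the entries $h(k,\nu,0)$. Clearly $\|U_A-U_B\|=\|A-B\|$, and $U_{A\oplus B}=U_A\oplus U_B$ for disjoint sets of coordinates. Moreover,
\begin{equation}
\label{eig}
\ker(U_A-\lambda)=\{u(\lambda,v):\ v\in F,\ Av=X(\lambda)v\}.
\end{equation}
In particular, if $A$ is multiplication by $\omega$ on a single coordinate of level $k$, then the eigenvalues of $U_A$ are the $p^k$-th roots of $\omega$.

\begin{lem}
\label{l2}
Let $(\lambda_\alpha,v^\alpha)\in\T\times F$, $\alpha=1,\dots,n$, be pairwise compatible.
\begin{itemize}
\item[(1)] There is a unitary operator $A$ on $F$ with $Av^\alpha=X(\lambda_\alpha)v^\alpha$ for all $\alpha$.
\item[(2)] Let $A$ be such an operator, let the $v^\alpha$ be linearly independent, and let $\eps>0$. Then for every family of pairwise compatible pairs in $\T\times F$ sufficiently close to the given one, an operator as in {\rm(1)} can be chosen within $\eps$ of $A$.
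\end{itemize}
\end{lem}

{\bf Proof.} By~\eqref{flux}, the systems $\{v^\alpha\}$ and $\{X(\lambda_\alpha)v^\alpha\}$ have the same Gram matrix. This gives (1).

For (2), choose vectors $x^i$ that complete $\{v^\alpha\}$ to a basis of $F$. Given a nearby family $(\mu_\alpha,w^\alpha)$, apply the Gram--Schmidt process to the two bases
$$
(w^1,\dots,w^n,x^1,x^2,\dots),\qquad (X(\mu_1)w^1,\dots,X(\mu_n)w^n,Ax^1,Ax^2,\dots).
$$
Let $B$ map the first resulting orthonormal basis to the second. The first $n$ vectors of the two bases have the same Gram matrix, so $Bw^\alpha=X(\mu_\alpha)w^\alpha$. The operator $B$ depends continuously on the family and equals $A$ for the initial one. $\Diamond$

\begin{lem}
\label{l3}
Let $A$ be a unitary operator on $F$, let $S\subset F$ be a subspace, and let $\Gamma\subset\T$ be countable. Then there are unitary operators $B$ arbitrarily close to $A$ such that $B=A$ on $S$ and, for every $\mu\in\Gamma$, all solutions of $Bv=X(\mu)v$ lie in $S$.
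\end{lem}

{\bf Proof.} Set $B_z=A(P_S+z(I-P_S))$ for $z\in\C$. This operator equals $A$ on $S$, and it is unitary if $z\in\T$. Fix $\mu\in\Gamma$ and put
$$
Q_z=X(\mu)^{-1}B_z,\qquad S_\mu=\{v\in S:\ Av=X(\mu)v\}.
$$
The unitary operator $Q_1$ and the projection $P_S$ both fix $S_\mu$ pointwise and preserve $F\ominus S_\mu$. Hence so does every $Q_z$.

If $Q_0v=v$, then $\|P_Sv\|=\|v\|$, so $v\in S$ and therefore $v\in S_\mu$. Thus the determinant of $I-Q_z$ on $F\ominus S_\mu$ is a polynomial in $z$ that does not vanish at $0$. Consequently $\ker(I-Q_z)=S_\mu$ for all but finitely many $z$. It remains to take $z\in\T$ close to $1$ and outside a countable set. $\Diamond$

\medskip
We want an orthonormal basis of $H$ that consists of one vector of the form $u(\lambda,v)$ for each $\lambda\in\Lambda$, where $v$ may have infinite support. The finite approximations to it are the following objects.

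\begin{definition}
An \emph{admissible system of order $K$} is a partition of $\Lambda_K$ into cosets $C_\alpha=\lambda_\alpha\Lambda_{k_\alpha}$, $\alpha=1,\dots,n$, together with vectors $v^\alpha\in E_K$ such that:
\begin{itemize}
\item[(a)] $v^\alpha$ vanishes on the levels less than $k_\alpha$, and the pairs $(\lambda_\alpha,v^\alpha)$ are pairwise compatible;
\item[(b)] each $v^\alpha$ has a \emph{private coordinate}, that is, a coordinate of positive level at which $v^\alpha$ is non-zero and all the other vectors of the system vanish;
\item[(c)] for every $\mu\in\T$, the vectors $(X(\lambda_\alpha)-X(\mu))v^\alpha$ with $\mu\notin C_\alpha$ are linearly independent.
\end{itemize}
\end{definition}

By (a), the vector $X(\lambda_\alpha)v^\alpha$ does not depend on the choice of $\lambda_\alpha$ in $C_\alpha$. By (a) and~\eqref{flux}, the vectors
$$
u_\mu=\frac{u(\mu,v^\alpha)}{\|u(\mu,v^\alpha)\|},\qquad \mu\in C_\alpha,\quad \alpha=1,\dots,n,
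$$
form an orthonormal system indexed by $\Lambda_K$. Denote its span by $M$.

A \emph{completion} of the system is a unitary operator $A$ on $E_K$ with $Av^\alpha=X(\lambda_\alpha)v^\alpha$ for all $\alpha$. Completions exist by Lemma~\ref{l2}, and $U_Au_\mu=\mu u_\mu$ for each of them. A \emph{residual subspace} is a spectral subspace of the restriction of $U_A$ to $H_K\ominus M$.

The next proposition is the central step. It moves one dimension of a residual subspace into the system.

\begin{prop}
\label{p1}
Let $r\ge2p-1$ and $\eps>0$. Suppose that we are given an admissible system of order $K$, a completion $A$, and a residual subspace $R\ne\{0\}$. Then there exist an admissible system of some order $K'>K$, with orthonormal vectors $u'_\mu$, a completion of it, a residual subspace $R'$, and $\lambda\in\Lambda_{K'}\setminus\Lambda_K$ such that
\begin{itemize}
\item[(1)] $\|u'_\mu-u_\mu\|<\eps$ for all $\mu\in\Lambda_K$;
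\item[(2)] $\dim R'=\dim R-1$ and $\|P_{R'\oplus\C u'_\lambda}-P_R\|<\eps$;
\item[(3)] $u'_\lambda$ has a non-zero entry of level $0$.
\end{itemize}
\end{prop}

{\bf Proof.} In Steps 1--3 we make finitely many perturbations. Each is chosen after the preceding ones and can be taken as small as we wish.

\smallskip
\emph{Step 1: choosing an eigenvector.} Apply Lemma~\ref{l3} with $S=\spn\{v^\alpha\}$ and $\Gamma=\Lambda$. Replace $A$ by the resulting completion and $R$ by its continuation in $H_K\ominus M$. By (c), a vector $\sum c_\alpha v^\alpha$ solves $Av=X(\mu)v$ only if $c_\alpha=0$ whenever $\mu\notin C_\alpha$. So by~\eqref{eig} every eigenvector of $U_A$ with eigenvalue in $\Lambda$ now lies in $M$. Hence $R$ is a spectral subspace of $U_A$ itself, and it carries no eigenvalues from $\Lambda$.

Choose an eigenvector $u(\theta,s)\in R$. Then $\theta\notin\Lambda$, and $(\theta,s)$ is compatible with all $(\lambda_\alpha,v^\alpha)$. By (c) we have $s\notin S$. Together with (b), this shows that $v^1,\dots,v^n,s$ are linearly independent.

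We also need a vector $s^*\in E_K$ with non-zero component of level $0$ such that $(\theta,s^*)$ is compatible with all $(\lambda_\alpha,v^\alpha)$. Take $e_{0,1}$ plus a linear combination of the private coordinates, one for each $v^\alpha$. The $\alpha$-th compatibility condition involves only the $\alpha$-th coefficient, and it can be solved for that coefficient because $\theta\bar\lambda_\alpha\notin\Lambda$.

\smallskip
\emph{Step 2: isolating $\theta$ in $\theta\Lambda$.} Put $l=(p-1)K$ and $N=K+n+2(l+1)$. Denote the coordinates $e_{k,r}$, $K\le k<N$, in any order, by
$$
a_1,\dots,a_n,\qquad b_0,\dots,b_l,\qquad f_0,\dots,f_l .
$$
Let $F_1=E_K\oplus\spn\{a_1,\dots,a_n,b_0,f_0\}$. Extend $A$ to $F_1$ as $A\oplus\omega I$, where $\omega\in\T$ is chosen so that $U_{\omega I}$ and $U_A$ have no common eigenvalues. Then $R$ is a spectral subspace of $U_{A\oplus\omega I}$.

For a small $t>0$ set
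$$
\tilde v^\alpha=v^\alpha+ta_\alpha,\qquad w^0=s+t(s^*+b_0+f_0).
$$
The component of $w^0$ of level $0$ is non-zero, and the pairs $(\lambda_\alpha,\tilde v^\alpha)$, $(\theta,w^0)$ are pairwise compatible. By Lemma~\ref{l2} there is a unitary operator $A_1$ on $F_1$, close to $A\oplus\omega I$, such that
$$
A_1\tilde v^\alpha=X(\lambda_\alpha)\tilde v^\alpha,\qquad A_1w^0=X(\theta)w^0 .
$$
By Lemma~\ref{l3} we may assume in addition that, for $\mu\in\theta\Lambda$, every solution of $A_1v=X(\mu)v$ has the form $cw^0+\sum c_\alpha\tilde v^\alpha$. Since $\mu\notin\Lambda$, the coordinate $a_\alpha$ of this equation gives $c_\alpha=0$. Its component of level $0$ then gives $c(\theta-\mu)=0$.

So, up to a factor, $u(\theta,w^0)$ is the only eigenvector of $U_{A_1}$ with eigenvalue in $\theta\Lambda$. The continuation of $R$ therefore has the form
$$
\C u(\theta,w^0)\oplus R_1,
$$
where $R_1$ is a spectral subspace of $U_{A_1}$ carrying no eigenvalues from $\theta\Lambda$. It carries none from the finite set $\Lambda_K$ either, because the perturbation is small. From now on $t$ and $A_1$ are fixed.

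\smallskip
\emph{Step 3: moving $\theta$ into $\Lambda$ and filling its coset modulo $\Lambda_K$.} Number the pairs $(k,j)$ with $0\le k<K$ and $1\le j<p$ by $\beta=1,\dots,l$. For the $\beta$-th pair put $\kappa_\beta=k$ and $\zeta_\beta=\chi_p(j/p^{k+1})$. Put also $\kappa_0=0$ and $\zeta_0=1$. The cosets $\zeta_\beta\Lambda_{\kappa_\beta}$, $0\le\beta\le l$, form a partition of $\Lambda_K$.

Let $y^0=s+ts^*$ be the projection of $w^0$ to $E_K$. For $\beta\ge1$ choose non-zero vectors $y^\beta$ concentrated on the level $\kappa_\beta$, so that on each level the components of $y^0,\dots,y^l$ are pairwise orthogonal. This is possible because $r\ge p$. For $\tau\in\R$ set
$$
w^\beta=\tau y^\beta+b_\beta+f_\beta,\qquad \beta=1,\dots,l.
$$
For every $\lambda\in\T$ the pairs $(\lambda\zeta_\beta,w^\beta)$, $0\le\beta\le l$, are pairwise compatible. Indeed, only the levels less than $K$ contribute to~\eqref{flux}, and there the components are orthogonal.

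Next we correct the old vectors by setting
$$
\hat v^\alpha=\tilde v^\alpha+\sum_{\beta=0}^lc_{\alpha\beta}f_\beta .
$$
The pairs $(\lambda_\alpha,\hat v^\alpha)$ are pairwise compatible for any coefficients $c_{\alpha\beta}$, again because the levels $k\ge K$ do not contribute. The compatibility of $(\lambda_\alpha,\hat v^\alpha)$ with $(\lambda\zeta_\beta,w^\beta)$ is the equation
$$
c_{\alpha\beta}\,\big(1-\bar\lambda^{p^k}\big)\langle f_\beta,w^\beta\rangle
=\langle X(\lambda_\alpha)\tilde v^\alpha,X(\lambda\zeta_\beta)w^\beta\rangle-\langle\tilde v^\alpha,w^\beta\rangle,
$$
where $k$ is the level of $f_\beta$. At $(\lambda,\tau)=(\theta,0)$ the right-hand side vanishes, and the factor of $c_{\alpha\beta}$ does not. So near this point the equations determine the $c_{\alpha\beta}$, and $c_{\alpha\beta}\to0$ as $(\lambda,\tau)\to(\theta,0)$.

Let $F_2$ be spanned by $F_1$ and the coordinates $b_\beta,f_\beta$ with $\beta\ge1$. On $F_2$ consider the operator $A_1\oplus X(\theta)$. The eigenvalues contributed by the second summand lie in $\theta\Lambda$, so $R_1$ is a spectral subspace of $U_{A_1\oplus X(\theta)}$. At $(\lambda,\tau)=(\theta,0)$ the vectors $\hat v^\alpha,w^\beta$ are linearly independent, and $A_2=A_1\oplus X(\theta)$ satisfies
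\begin{equation}
\label{A2}
A_2\hat v^\alpha=X(\lambda_\alpha)\hat v^\alpha,\qquad A_2w^\beta=X(\lambda\zeta_\beta)w^\beta
\end{equation}
for all $\alpha$ and $\beta$. By Lemma~\ref{l2}, for $(\lambda,\tau)$ close to $(\theta,0)$ there is a unitary operator $A_2$, close to $A_1\oplus X(\theta)$, that satisfies~\eqref{A2}. Let $R'$ be the continuation of $R_1$. It carries no eigenvalues from $\Lambda_K\cup\lambda\Lambda_K$.

The set $\Lambda\setminus\Lambda_N$ is dense in $\T$. So we can fix such a pair $(\lambda,\tau)$ with $\tau\ne0$ and with $\lambda$ of order $p^{K'}$, where $K'>N$.

\smallskip
\emph{Step 4: filling the rest of $\Lambda_{K'}$.} Put $G_k=\Lambda_k\cup\lambda\Lambda_k$, so that $G_{K'}=\Lambda_{K'}$. The set $G_K$ is partitioned into the cosets $C_\alpha$ and $\lambda\zeta_\beta\Lambda_{\kappa_\beta}$. To them we assign the vectors $\hat v^\alpha$ and $w^\beta$.

For $K\le k<K'$, the set $G_{k+1}\setminus G_k$ is a union of at most $2p-2$ cosets of $\Lambda_k$. To these cosets we assign distinct coordinates $e_{k,\nu}$ with $\nu\le2p-2$, and we call these coordinates \emph{fillers}. Since $r>2p-2$, the fillers are orthogonal to $F_2$.

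We claim that the resulting system of order $K'$ is admissible. Condition (a) follows from Step 3. For (b), the private coordinates are the $a_\alpha$, the $b_\beta$ and the fillers themselves.

To check (c), fix $\mu\in\T$ and take a linear relation among the vectors in question. A filler occurs in only one of these vectors, and with a non-zero factor, so the coefficients corresponding to the fillers vanish. There are now two cases.

Suppose that $\mu^{p^N}\ne\lambda^{p^N}$. Then $\mu^{p^k}\ne\lambda^{p^k}$ for all $k\le N$, so the coordinate $b_\beta$ shows that the coefficient corresponding to $w^\beta$ is zero. Project the remaining relation to $E_K$, which takes $\hat v^\alpha$ to $v^\alpha$. It is trivial by condition (c) for the initial system.

Suppose that $\mu^{p^N}=\lambda^{p^N}$. Then $\mu^{p^k}\ne1$ for all $k\le N$, so the coordinate $a_\alpha$ shows that the coefficient corresponding to $\hat v^\alpha$ is zero. The projections of the remaining vectors to $E_K$ are non-zero multiples of
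$$
\big(X(\lambda\zeta_\beta)-X(\mu)\big)y^\beta,\qquad \mu\notin\lambda\zeta_\beta\Lambda_{\kappa_\beta}.
$$
These vectors are pairwise orthogonal, and the $\beta$-th one has a non-zero component of level $\kappa_\beta$. So the relation is again trivial, and the claim is proved.

Finally, extend $A_2$ to a completion $A'$ on $E_{K'}$. On a filler assigned to the coset $\mu\Lambda_k$, let $A'$ be multiplication by $\mu^{p^k}$. On the coordinates not used so far, let $A'=\omega'I$, with $\omega'\in\T$ chosen so that they contribute none of the eigenvalues carried by $R'$.

Let $M'$ be the span of the new vectors $u'_\mu$. If $e$ is a filler, then $H(\C e)\subset M'$. The space $R'\subset H(F_2)$ is orthogonal to these subspaces. It is also orthogonal to $u'_\mu$ for $\mu\in G_K$, since it carries no eigenvalues from $G_K$. Hence $R'$ is a residual subspace for $A'$.

The vector $u'_\lambda$ is a multiple of $u(\lambda,w^0)$, which gives (3). Statements (1) and (2) hold if the perturbations in Steps 1--3 are small enough. $\Diamond$

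\section{Proof of main results}
\label{s5}

{\bf Proof of Theorem~\ref{t2}.} Admissible systems exist. For example, take $K=2$ and assign the vectors $e_{1,1},\dots,e_{1,p}$ to the $p$ cosets of $\Lambda_1$ in $\Lambda_2$.

Given an admissible system of order $K$, choose a completion and put $R=H_K\ominus M$. This space is non-zero because $\dim H_K\ge rp^{K-1}>p^K$. Apply Proposition~\ref{p1} repeatedly, $\dim R$ times, until the residual subspace becomes zero. At each application every unit vector of the current space $M\oplus R$ is as close as we wish to the next space $M'\oplus R'$. So at the end every unit vector of $H_K$ is as close as we wish to the span of the final system.

Repeating this procedure, we obtain admissible systems of orders $K_1<K_2<\cdots$, with vectors $u^{(i)}_\mu$ and spans $M_i$, such that
\begin{align}
\|u_\mu^{(i+1)}-u_\mu^{(i)}\|&<\eps_i &&\text{for }\mu\in\Lambda_{K_i},\label{close}\\
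\operatorname{dist}(h,M_{i+1})&\le\eps_i\|h\| &&\text{for }h\in H_{K_i}.\label{dense}
\end{align}
The number $\eps_i$ is chosen after the $i$-th system. We require that $\eps_i\le2^{-i}p^{-K_i}$, that $\eps_i\le\eps_{i-1}/2$, and that $2\eps_i$ be less than the modulus of every non-zero entry of the vectors $u^{(i)}_\mu$.

By~\eqref{close}, for each $\lambda\in\Lambda$ the limit $u_\lambda^\infty=\lim_iu^{(i)}_\lambda$ exists, and $\|u_\lambda^\infty-u_\lambda^{(i)}\|\le2\eps_i$ for $\lambda\in\Lambda_{K_i}$. The limits form an orthonormal system, and they have the form
$$
u_\lambda^\infty(k,\nu,j)=\lambda^jv_{k,\nu}(\lambda).
$$
A vector of norm at most $1$ in $M_{i+1}$ lies within $2\eps_{i+1}p^{K_{i+1}/2}\le2^{-i}$ of their span. By~\eqref{dense}, every unit vector of $H_{K_i}$ lies within $2^{1-i}$ of this span. The spaces $H_{K_i}$ increase and their union is dense, so $\{u_\lambda^\infty\}$ is an orthonormal basis for $H$.

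Thus the matrix $(\lambda^jv_{k,\nu}(\lambda))$ is unitary. Passing from its rows to its columns, we see that the functions
\begin{equation}
\label{cols}
\lambda\mapsto\lambda^jv_{k,\nu}(\lambda),\qquad k\ge0,\quad 1\le\nu\le r,\quad 0\le j<p^k,
\end{equation}
form an orthonormal basis for $\ell_2(\Lambda)$. It remains to set $g_{k,\nu}(x)=\sum_{\lambda\in\Lambda}v_{k,\nu}(\lambda)\lambda^{-x}$. $\Diamond$

\medskip
By statement (3) of Proposition~\ref{p1} and the last requirement on $\eps_i$, the functions just constructed also satisfy
\begin{equation}
\label{inf}
(v_{0,1}(\lambda),\dots,v_{0,r}(\lambda))\ne0\quad\text{for infinitely many }\lambda\in\Lambda .
\end{equation}

\begin{remark}
Theorem~\ref{t2} is false for $r<p$, so its bound cannot be improved by more than a factor of two. Indeed, such a basis would give an orthonormal basis $u(\lambda,v(\lambda))$, $\lambda\in\Lambda$, of $H$. By~\eqref{flux}, the $p$ vectors $v_0(\lambda)\in\C^r$ with $\lambda$ in a given coset of $\Lambda_1$ are pairwise orthogonal. Hence $v_0(\mu)=0$ for some $\mu$ in this coset. For any $\lambda$ in the coset, \eqref{flux} then shows that $u(\lambda,v(\mu))$ is orthogonal to every basis vector with index other than $\lambda$. So $v(\lambda)$ is a multiple of $v(\mu)$. Thus all basis vectors vanish on level $0$, a contradiction.
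\end{remark}

{\bf Proof of Theorem~\ref{t1}.} With $v_{k,\nu}$ as in~\eqref{cols}, define functions on $\Q_p$ by
$$
\Phi_{k,\nu,b}(\sigma)=\chi_p(p^kb\sigma)\,v_{k,\nu}(\chi_p(\sigma)),\qquad k\ge0,\quad 1\le\nu\le r,\quad b\in I_p .
$$
They form an orthonormal basis for $L_2(\Q_p)$. To see this, note that $L_2(\Q_p)$ is the orthogonal sum over $c\in I_p$ of the spaces
$$
\{\chi_p(c\sigma)\,h(\chi_p(\sigma)):\ h\in\ell_2(\Lambda)\},
$$
each of which is isometric to $\ell_2(\Lambda)$. Write $p^kb=j+c$ as in~\eqref{digits}. Then $\Phi_{k,\nu,b}$ lies in the $c$-th space and corresponds to the basis element~\eqref{cols}.

Write $\xi=(\eta,\sigma)\in\Q_p^{d-1}\times\Q_p$. For $\eta\ne0$ define
\begin{equation}
\label{psi}
\widehat{\psi^{(\nu)}}(\eta,\sigma)=
\begin{cases}
p^{k/2}\,v_{k,\nu}\big(\chi_p(p^{-k}\sigma)\big),&\text{if }|\eta|_p=p^{-k},\ k\ge0,\\
0,&\text{if }|\eta|_p>1 .
\end{cases}
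\end{equation}
For each non-zero $\eta\in\Z_p^{d-1}$ this function of $\sigma$ has norm $1$, so $\psi^{(\nu)}\in L_2(\Q_p^d)$. The statements on the support and on local constancy are clear from~\eqref{psi}. By~\eqref{inf}, $\Psi$ is not band-limited.

Let $a=(a',b)\in I_p^{d-1}\times I_p$ and $|\eta|_p=p^n$. By~\eqref{fma}, the Fourier transform of $\psi^{(\nu)}_{m,a}$ at $(\eta,\sigma)$ is zero if $m<n$. If $m\ge n$, it equals
\begin{equation}
\label{prod}
p^{-m(d-1)/2}\chi_p(p^ma'\cdot\eta)\ \cdot\ p^{-n/2}\,\Phi_{m-n,\nu,b}(p^n\sigma).
\end{equation}
For a fixed $\eta\ne0$, the second factors in~\eqref{prod}, indexed by $m\ge n$, $\nu$ and $b$, form an orthonormal basis for $L_2(\Q_p)$. Expanding a function of $(\eta,\sigma)$ in this basis for almost every $\eta$, we get a unitary map
$$
L_2(\Q_p^d)\longrightarrow\bigoplus_{m\in\Z}\ \bigoplus_{\nu,b}\ L_2\big(\{\eta:\ |\eta|_p\le p^m\}\big).
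$$
It takes the Fourier transform of $\psi^{(\nu)}_{m,a}$ to the first factor in~\eqref{prod}, placed in the summand with index $(m,\nu,b)$. As $a'$ runs over $I_p^{d-1}$, these first factors form an orthonormal basis of that summand. Hence $\Psi$ generates an ONWB. $\Diamond$

\medskip
{\bf Proof of Theorem~\ref{t3}.} (1) Let $\{\varphi^{(i)}\}$ be an orthonormal basis of $Y$. Let $V_m$ be the closed span of the functions $\varphi^{(i)}_{m,a}$, $a\in I_p^d$. These functions are orthonormal, since different $a$ give disjoint supports. By splitting, $V_1$ is spanned by the $I_p^d$-translations of $Y^{[1]}$. So $V_m\subset V_{m+1}$, and the elements of scale $m$ of the wavelet system of $\Psi_Y$ form an orthonormal basis of $V_{m+1}\ominus V_m$.

The union of the $V_m$ contains all test functions, because $Y$ contains the constants. If $f$ is supported in a ball $B$ centred at $0$, then for all sufficiently negative $m$
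$$
\|P_{V_m}f\|^2=\sum_i|\langle f,\varphi^{(i)}_{m,0}\rangle|^2\le\|f\|^2\sum_i\int_{p^{-m}B}|\varphi^{(i)}|^2 .
$$
The right-hand side tends to $0$ as $m\to-\infty$. So the intersection of the $V_m$ is zero, and (1) follows.

\smallskip
(2) Let $\Psi$ generate an ONWB and be supported in $p^{-n}\Z_p^d$. Splitting every component into $q^n$ functions, we get an equivalent vector-function supported in $\Z_p^d$, with the same rank modulo $q-1$. So we may assume that $\Psi$ is supported in $\Z_p^d$. Let $W$ be the span of its $r$ components.

For $m\ge0$ each $\psi^{(\nu)}_{m,a}$ is supported either inside or outside $\Z_p^d$, and those supported inside span $W^{[m]}$. For $m<0$ only the functions with $a=0$ can be non-zero on $\Z_p^d$. Set
$$
Y=L_2(\Z_p^d)\ominus\bigoplus_{m\ge0}W^{[m]} .
$$
Then $Y^{[1]}=Y\oplus W$, the union of the $Y^{[n]}$ is dense in $L_2(\Z_p^d)$, and the Parseval equality gives
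\begin{equation}
\label{pars}
\|P_Yf\|^2=\sum_{m\ge1}\sum_{\nu=1}^r|\langle f,\psi^{(\nu)}_{-m,0}\rangle|^2=\sum_{m\ge1}\|P_Wf_{m,0}\|^2,\qquad f\in L_2(\Z_p^d).
\end{equation}
The norm $\|P_{Y^{[n]}}1\|$ does not depend on $n$ and tends to $1$. Hence $1\in Y$.

Let us prove that $\dim Y<\infty$. For $n\ge0$ let $\mathcal B_n$ be the set of Haar wavelets of scale $n$ supported in $\Z_p^d$. Together with the function $1$, these sets form an orthonormal basis of $L_2(\Z_p^d)$. Put
$$
y_n=\sum_{h\in\mathcal B_n}\|P_Yh\|^2,\qquad w_n=\sum_{h\in\mathcal B_n}\|P_Wh\|^2 .
$$
Then $\sum_nw_n\le r$. For fixed $n$ the functions $h_{m,0}$, $h\in\mathcal B_n$, $m\ge1$, are distinct Haar wavelets. So $y_n\le r$ by~\eqref{pars}.

The set $\mathcal B_{n+1}$ consists of the functions $h_{1,j/p}$ with $h\in\mathcal B_n$ and $j\in\{0,\dots,p-1\}^d$, and $\|P_{Y^{[1]}}h_{1,j/p}\|=\|P_Yh\|$. Therefore $qy_n=y_{n+1}+w_{n+1}$. Summing over $n<N$, we get
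$$
(q-1)\sum_{n<N}y_n\le y_N+\sum_nw_n\le2r .
$$
Thus $\dim Y=1+\sum_ny_n$ is finite. So $Y$ is self-similar, $\Psi=\Psi_Y$, and $r=(q-1)\dim Y$.

\smallskip
(3) Restrict the algebraic span of the wavelet system of $\Psi_Y$ to $\Z_p^d$. The scales $m\ge0$ give the spaces $Y^{[m+1]}\ominus Y^{[m]}$. The restrictions of the elements with $m<0$ are orthogonal to all these spaces, so they lie in $Y$. By completeness they span $Y$. Hence the restricted span equals $Y^{[\infty]}$, and this space is an invariant of wavelet equivalence.

For the converse, suppose first that $Y\subset Z\subset Y^{[1]}$. Then
$$
Y^{[1]}\ominus Y=(Z\ominus Y)\oplus(Y^{[1]}\ominus Z).
$$
Multiplying by a unitary matrix, we may assume that each component of $\Psi_Y$ lies in one of the two summands. Split each component lying in $Z\ominus Y$ into $q$ functions. We obtain an orthonormal basis of
$$
(Z^{[1]}\ominus Y^{[1]})\oplus(Y^{[1]}\ominus Z)=Z^{[1]}\ominus Z .
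$$
So $\Psi_Y$ and $\Psi_Z$ are equivalent.

If $Y\subset Z\subset Y^{[n]}$, put $Z_i=Z\cap Y^{[i]}$. Then $Z_0=Y$, $Z_n=Z$ and $Z_i\subset Z_{i+1}\subset Z_i^{[1]}$. So the $Z_i$ are self-similar, and the preceding case applies $n$ times. In general, if $Y^{[\infty]}=Z^{[\infty]}$, then $Y+Z$ is self-similar and lies in both $Y^{[n]}$ and $Z^{[n]}$ for large $n$. Hence $\Psi_Y$ and $\Psi_Z$ are both equivalent to $\Psi_{Y+Z}$.

\smallskip
(4) Wavelet equivalence preserves the property of consisting of test functions, which proves necessity. Conversely, let $\Psi$ consist of test functions and be equivalent to $\Psi_Y$. By the first paragraph of the proof of (3), every function in $Y^{[\infty]}$ is locally constant. Since $1\in Y$, the space $Y^{[\infty]}$ consists of all locally constant functions on $\Z_p^d$, as it does for the Haar vector-function. It remains to apply (3). $\Diamond$

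\medskip
{\bf Proof of Corollary~\ref{c1}.} The basis is not MRA-based by Lemma~\ref{l1}. By Theorem~\ref{t3}(2), $\Psi$ is not compactly supported, and by Theorem~\ref{t1} it is not band-limited. Both properties are invariants of wavelet equivalence. $\Diamond$

\end{document}
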